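\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[lemma]{Definition}
\newtheorem{hypo}[lemma]{Hypothesis}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fourth-order NLS and the Birman--Schwinger principle]{Counting eigenvalues in a fourth-order nonlinear Schr\"odinger equation with two families of compact operators}
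\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the linearisation about a soliton of the fourth-order cubic nonlinear Schr\"odinger equation, Curran and Marangell used the Maslov index to express two Morse indices as counts of conjugate points, and to bound the number of real unstable eigenvalues from below. We obtain both results by applying the intermediate value theorem to the eigenvalues of a family of compact selfadjoint operators. No crossing forms or constrained eigenvalue counts are needed, and the correction term in the bound is read off from a diagonal matrix. The Vakhitov--Kolokolov criterion follows. One sign in the original statements of the bound and the criterion has to be reversed, as we show with an explicit soliton.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fourth-order cubic nonlinear Schr\"odinger equation
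\begin{equation}\label{NLS}
i\psi_t=\psi_{xxxx}+\sigma_2\psi_{xx}-|\psi|^2\psi,\qquad \sigma_2\in\{-1,0,1\},
\end{equation}
describes optical pulses in a Kerr medium with negative quartic dispersion. A \emph{soliton} is a solution $e^{i\beta t}\phi(x)$ whose profile is a nonzero real solution of
\begin{equation}\label{SWE}
\phi''''+\sigma_2\phi''+\beta\phi-\phi^3=0
\end{equation}
homoclinic to the origin. Karlsson and H\"o\"ok \cite{KH} found an explicit soliton, which Natali and Pastor \cite{NP} proved to be orbitally stable. Bandara \emph{et al.} \cite{BGBK} computed infinite families of solitons with several humps.

Curran and Marangell \cite{CM} studied the linearisation $N$ about an arbitrary soliton. They showed that the Morse indices of its selfadjoint blocks $L_\pm$ equal numbers of conjugate points, and they bounded the number of positive eigenvalues of $N$ from below. Their proofs use the Maslov index of Lagrangian paths with degenerate crossings, and require crossing forms of order up to nine. Other conjugate point counts on the line, also based on the Maslov index, appear in \cite{Howard,BJP} and, for second-order systems, in the recent paper \cite{OZ}.

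Lower bounds of this kind originate with Jones \cite{Jones} and Grillakis \cite{Grillakis}. They have since been derived from the Krein signature \cite{KKS}, the law of inertia \cite{Pel}, Pontryagin's theorem \cite{CP}, the Krein matrix \cite{KP}, and the Maslov index or spectral flow (see \cite{CCLM} and the account in \cite[\S1]{HS}). The simplest argument known to us, and the closest to ours, is that of Koll\'ar and Miller \cite[Theorem 8]{KM}, which is written for matrices. It projects off the kernels of $L_\pm$ and follows the eigenvalue curves of a selfadjoint pencil built from the projected operators. To reach the theorem of \cite{CM} by that route, one must also handle unbounded operators with essential spectrum, and then compute the Morse indices of the projected operators by a constrained index theorem such as the one in \cite{KP}.

We avoid these steps by using the identity $L_+-L_-=2\phi^2$. It implies that $\la>0$ is an eigenvalue of $N$ exactly when $1$ is an eigenvalue of the compact selfadjoint operator
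\[
K_\la=-2\phi\,L_-(L_-^2+\la^2)^{-1}\phi .
\]
This operator tends to zero as $\la\to\infty$, so every eigenvalue curve that starts above $1$ produces an eigenvalue of $N$. Explicit test functions show that enough curves do so. The conjugate points are counted in the same way. They are the values of $s$ at which a second compact operator, obtained by cutting off $\phi$ at $x=s$, has the eigenvalue $1/3$ (for $L_+$) or $1$ (for $L_-$).

The ideas behind the argument are classical. Both reductions are instances of the Birman--Schwinger principle \cite{Birman,Schwinger}, and $K_\la$ has the form of a response function in the random phase approximation. Cutting off a potential is the device of the variable phase method \cite{Calogero}. Combining monotone eigenvalues with unique continuation is Smale's approach to the Morse index theorem \cite{Smale}. Comparing a selfadjoint family at small and large $\la$ is an established way to find instabilities \cite{LS,KM}. Our contribution is the application of these two families to the problem, together with the computation in Lemma~\ref{lem:gram}.

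\subsection{Statement of main results}

Throughout, we assume that the origin is a hyperbolic equilibrium of \eqref{SWE}, that is,
\begin{equation}\label{hyp}
d(k)\coloneqq k^4-\sigma_2k^2+\beta>0\qquad\text{for all }k\in\R.
\end{equation}
This means $\beta>1/4$ if $\sigma_2=1$, and $\beta>0$ otherwise. It covers all the parameters of \cite{CM}, as well as the case $\sigma_2=-1$, $\beta=1/4$ excluded there. Put $D=\partial_x^4+\sigma_2\partial_x^2+\beta$. The linearisation about $\phi$ is
\[
N=\begin{pmatrix}0&-L_-\\ L_+&0\end{pmatrix},\qquad L_-=-D+\phi^2,\qquad L_+=-D+3\phi^2,
\]
where $D$ and $L_\pm$ are selfadjoint in $L^2(\R)$ with domain $H^4(\R)$. Let $P$ and $Q$ be the numbers of positive eigenvalues of $L_+$ and $L_-$, with multiplicity, and let
\[
n_+(N)\coloneqq\sum_{\la>0}\dim\ker(N-\la).
\]
The soliton is \emph{spectrally stable} if $\spec(N)\subset i\R$, and \emph{spectrally unstable} otherwise.

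We call $(u,u',u'',u''')(s)$ the \emph{data} of $u$ at $s$. Let $\E^u_\pm(s)\subset\R^4$ consist of the data at $s$ of those solutions of the differential equation $L_\pm u=0$ whose data tend to zero at $-\infty$. Let $\Ss$ consist of the data at $s$ of the solutions of $Du=0$ that decay at $+\infty$; this space does not depend on $s$.

\begin{define}
The numbers of $L_+$ and $L_-$ \emph{conjugate points} are
\[
p_c\coloneqq\sum_{s\in\R}\dim\bigl(\E^u_+(s)\cap\Ss\bigr),\qquad q_c\coloneqq\sum_{s\in\R}\dim\bigl(\E^u_-(s)\cap\Ss\bigr).
\]
\end{define}

The coordinates of \cite{CM} differ from ours by constant invertible matrices, so these are the numbers defined there. The first result is \cite[Theorem 1.3]{CM}, with no assumption on the kernels of $L_\pm$.

\begin{theorem}\label{thm:conj}
$P=p_c$ and $Q=q_c$.
\end{theorem}

Equation \eqref{SWE} and its derivative read $L_-\phi=0$ and $L_+\phi_x=0$. For the remaining results we assume, as in \cite{CM}, that there are no other zero modes.

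\begin{hypo}\label{hypo}
The kernels of $L_-$ and $L_+$ are spanned by $\phi$ and $\phi_x$, respectively.
\end{hypo}

Since $\phi\perp\phi_x$, the Fredholm alternative then gives $\widehat u,\widehat v\in H^4(\R)$ with $L_+\widehat u=\phi$ and $-L_-\widehat v=\phi_x$. The integrals
\[
\cI_1\coloneqq\int_\R\phi_x\,\widehat v\,dx,\qquad \cI_2\coloneqq\int_\R\phi\,\widehat u\,dx
\]
do not depend on which solutions are chosen. The main result is the lower bound \cite[Theorem 1.5]{CM}, with the sign correction explained in Remark~\ref{rem:sign}. We allow $\cI_1$ and $\cI_2$ to vanish.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hypo}, and let $\mathfrak c\coloneqq1-\#\{i\in\{1,2\}:\cI_i<0\}$. Then $P-Q-\mathfrak c\geq0$ and
\[
n_+(N)\geq|P-Q-\mathfrak c|.
\]
When $\cI_1,\cI_2\neq0$, the correction term is
\begin{equation}\label{table}
\mathfrak c=\begin{cases}1&\cI_1>0,\ \cI_2>0,\\ 0&\cI_1\cI_2<0,\\ -1&\cI_1<0,\ \cI_2<0.\end{cases}
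\end{equation}
\end{theorem}

Because $|\mathfrak c|\leq1$, this contains the Jones--Grillakis criterion.

\begin{cor}
Under Hypothesis~\ref{hypo}, a soliton with $|P-Q|\geq2$ is spectrally unstable.
\end{cor}

The last result is the Vakhitov--Kolokolov criterion \cite[Theorem 1.9]{CM}, with the same correction.

\begin{theorem}\label{thm:VK}
Assume Hypothesis~\ref{hypo}, $P=1$ and $Q=0$. Then $\cI_2<0$ implies spectral instability, and $\cI_2>0$ implies spectral stability.
\end{theorem}

\begin{rem}\label{rem:sign}
In the arXiv text of \cite{CM}, the table \eqref{table} and Theorem~\ref{thm:VK} appear with $-\cI_2$ in place of $\cI_2$. In that form both theorems are false, as we prove in Section~\ref{sec:KH}. The discrepancy arises in the proof of \cite[Lemma 5.3]{CM}, where $v$ and $v_2=-v$ are both set equal to $-k_2\phi$. The printed statements become correct, and follow from ours, if $\widehat u$ is defined by $-L_+\widehat u=\phi$. Our sign is the usual one: along a smooth family of solitons $\cI_2=\frac12\partial_\beta\int\phi^2\,dx$, and stability corresponds to increasing mass.
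\end{rem}

Section~\ref{sec:setup} lists the standard facts that we use, and Section~\ref{sec:BS} introduces the two families of operators. We prove Theorem~\ref{thm:conj} in Section~\ref{sec:conj}, and Theorems~\ref{thm:main} and~\ref{thm:VK} in Section~\ref{sec:bound}. These two sections are independent of each other. Section~\ref{sec:KH} treats the Karlsson--H\"o\"ok soliton, and Section~\ref{sec:end} comments on the scope of the method.

\section{Set-up}\label{sec:setup}

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$. Functions are real unless stated otherwise, and we identify a function with the operator of multiplication by it.

By hyperbolicity, $\phi$ and its derivatives decay exponentially. So does any solution of $L_\pm u=0$ whose data tend to zero at $-\infty$, because a linear system with a hyperbolic limit has an exponential dichotomy on the half line \cite{Coppel}. By uniqueness for \eqref{SWE}, $\phi$ does not vanish identically on any interval.

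By \eqref{hyp}, $D$ is positive and invertible, and $D^{-1}$ is convolution with a function $g\in L^2(\R)$. Thus $\phi D^{-1}$ has the square integrable kernel $\phi(x)g(x-y)$ and is compact. By Weyl's theorem \cite[\S XIII.4]{RS}, $L_\pm$ have the same essential spectrum as $-D$, which is negative and bounded away from zero.

For a compact selfadjoint operator $K$ on $L^2(\R)$, let $\kappa_1(K)\geq\kappa_2(K)\geq\cdots$ be its positive eigenvalues with multiplicity, followed by zeros if there are only finitely many. The min-max principle \cite[\S XIII.1]{RS} states that
\begin{equation}\label{minmax}
\kappa_j(K)=\sup_{\dim F=j}\ \min_{w\in F,\ \|w\|=1}\ip{Kw}{w}.
\end{equation}
In particular, $\kappa_j$ is continuous in the operator norm.

\section{A Birman--Schwinger approach to the eigenvalue problems}\label{sec:BS}

\subsection{The family for \texorpdfstring{$L_+$ and $L_-$}{L+ and L-}}

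For $s\in[-\infty,\infty]$, let $\phi_s$ equal $\phi$ on $(-\infty,s)$ and zero elsewhere, and set
\[
G_s\coloneqq\phi_sD^{-1}\phi_s,\qquad G\coloneqq G_\infty.
\]
The integral kernel of $G_s$ is dominated by $|\phi(x)g(x-y)\phi(y)|\in L^2(\R^2)$. Hence $G_s$ is a compact selfadjoint operator, it is norm continuous in $s\in[-\infty,\infty]$, and $G_{-\infty}=0$.

\begin{lemma}\label{lem:G}
For $c>0$, the map $u\mapsto\phi_su$ is an isomorphism
\begin{equation}\label{iso}
\{u\in H^4(\R):Du=c\phi_s^2u\}\longrightarrow\ker(G_s-1/c).
\end{equation}
Moreover,
\begin{equation}\label{PQ}
P=\#\{j:\kappa_j(G)>1/3\},\qquad Q=\#\{j:\kappa_j(G)>1\}.
\end{equation}
\end{lemma}

\begin{proof}
Substitution shows that \eqref{iso} is well defined and has inverse $w\mapsto cD^{-1}\phi_sw$.

The number of positive eigenvalues of $-D+c\phi^2$ is the largest dimension of a subspace of $H^2(\R)$ on which $c\|\phi u\|^2-\|D^{1/2}u\|^2$ is positive definite. With $f=D^{1/2}u$ and $T=\phi D^{-1/2}$, this form equals $c\|Tf\|^2-\|f\|^2$. So we are counting the eigenvalues of $T^*T$ above $1/c$, and $T^*T$ has the same nonzero eigenvalues, with multiplicity, as $TT^*=G$.
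\end{proof}

\subsection{The family for \texorpdfstring{$N$}{N}}

For $\la>0$, set
\[
R_\la\coloneqq-L_-(L_-^2+\la^2)^{-1}=-\tfrac12\bigl[(L_-+i\la)^{-1}+(L_--i\la)^{-1}\bigr],\qquad K_\la\coloneqq2\phi R_\la\phi.
\]
These operators are selfadjoint and norm continuous in $\la$. Since $\|R_\la\|\leq1/\la$, we have $\|K_\la\|\to0$ as $\la\to\infty$. Also $K_\la$ is compact, because $\phi R_\la=(\phi D^{-1})(DR_\la)$ and $DR_\la=(\phi^2-L_-)R_\la$ is bounded.

\begin{lemma}\label{lem:K}
For $\la>0$, $\dim\ker(N-\la)=\dim\ker(K_\la-1)$.
\end{lemma}

\begin{proof}
Since $L_+=L_-+2\phi^2$, the eigenvalue equations $L_+u=\la v$ and $-L_-v=\la u$ are the real and imaginary parts of $(L_-+i\la)(u+iv)=-2\phi^2u$. They are therefore equivalent to
\[
u+iv=-2(L_-+i\la)^{-1}\phi w,\qquad w=\phi u.
\]
For any real $w\in L^2(\R)$, the first equation determines $u,v\in H^4(\R)$, with $u=2R_\la\phi w$. The second then reads $w=K_\la w$.
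\end{proof}

\section{Counting conjugate points via eigenvalue curves}\label{sec:conj}

We first show that the eigenvalue curves of $G_s$ increase strictly once they are positive.

\begin{lemma}\label{lem:mono}
If $s<t\leq\infty$ and $\kappa_j(G_s)>0$, then $\kappa_j(G_s)<\kappa_j(G_t)$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_j(G_s)$, and let $F$ be the span of the first $j$ eigenfunctions of $G_s$. Every $w\in F$ vanishes on $(s,\infty)$, so
\[
\ip{G_tw}{w}=\ip{G_sw}{w}\geq\kappa\|w\|^2 .
\]
Thus $\kappa_j(G_t)\geq\kappa$ by \eqref{minmax}.

Suppose that equality holds. Choose a nonzero $w\in F$ orthogonal to the first $j-1$ eigenfunctions of $G_t$. On their orthogonal complement $G_t\leq\kappa$, so the inequality above forces $G_tw=\kappa w$. By \eqref{iso}, $w=\phi_tu$ with $Du=\kappa^{-1}\phi_t^2u$. Now $w=0$ on $(s,t)$, so $u$ vanishes on a subinterval of $(s,t)$ where $\phi\neq0$. Uniqueness for linear differential equations gives $u=0$ on $(-\infty,t)$. Hence $w=0$, a contradiction.
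\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $s\in\R$. An $H^4$ solution of $Du=3\phi_s^2u$ is the same thing as a decaying solution of $L_+u=0$ on $(-\infty,s]$ joined to a decaying solution of $Du=0$ on $[s,\infty)$ with equal data at $s$. So \eqref{iso} gives
\[
\dim\bigl(\E^u_+(s)\cap\Ss\bigr)=\#\{j:\kappa_j(G_s)=1/3\}.
\]
The function $s\mapsto\kappa_j(G_s)$ is continuous on $[-\infty,\infty]$ and runs from $0$ to $\kappa_j(G)$. By Lemma~\ref{lem:mono}, it equals $1/3$ at exactly one finite $s$ if $\kappa_j(G)>1/3$, and at no finite $s$ otherwise. Summing over $s$ and using \eqref{PQ} gives $p_c=P$. Replacing $3$ by $1$ gives $q_c=Q$.
\end{proof}

\section{Proving the lower bound and the stability criterion}\label{sec:bound}

We now assume Hypothesis~\ref{hypo}. By \eqref{iso}, $1$ is a simple eigenvalue of $G$, with eigenfunction $\phi^2$. By \eqref{PQ}, $G$ therefore has exactly
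\[
m\coloneqq P-Q-1\geq0
\]
eigenvalues in $(1/3,1)$. Write them as $1/\mu_1,\dots,1/\mu_m$. Applying \eqref{iso} to orthonormal eigenfunctions, we obtain $e_1,\dots,e_m\in H^4(\R)$ with
\begin{equation}\label{ej}
De_j=\mu_j\phi^2e_j,\qquad1<\mu_j<3,\qquad\ip{e_i}{\phi^2e_j}=\delta_{ij},\qquad\ip{\phi}{\phi^2e_j}=0.
\end{equation}
We test $K_\la-1$ on these functions and two more.

\begin{lemma}\label{lem:gram}
As $\la\to0^+$, the matrix of the symmetric form $b_\la(y,z)\coloneqq\ip{(K_\la-1)\phi y}{\phi z}$ on the list $e_1,\dots,e_m,\ \widehat u,\ \la^{-1}\phi_x$ converges to
\begin{equation}\label{diag}
\diag\Bigl(\frac{3-\mu_1}{\mu_1-1},\dots,\frac{3-\mu_m}{\mu_m-1},\ -\frac{\cI_2}{2},\ -\frac{\cI_1}{2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $S_\la y=R_\la(2\phi^2y)$, so that $b_\la(y,z)=\ip{S_\la y-y}{\phi^2z}$. From \eqref{ej} and $2\phi^2=L_+-L_-$,
\begin{equation}\label{three}
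2\phi^2e_j=-\frac{2}{\mu_j-1}L_-e_j,\qquad2\phi^2\widehat u=\phi-L_-\widehat u,\qquad2\phi^2\phi_x=-L_-\phi_x.
\end{equation}
We have $R_\la\phi=0$, and for $y\in H^4(\R)$ the spectral theorem gives
\[
-R_\la L_-y=y-\la^2(L_-^2+\la^2)^{-1}y\longrightarrow y-\frac{\ip{y}{\phi}}{\|\phi\|^2}\,\phi\qquad\text{in }L^2(\R).
\]
Applying $R_\la$ to \eqref{three} therefore yields
\begin{equation}\label{limits}
S_\la e_j\to\frac{2}{\mu_j-1}\Bigl(e_j-\frac{\ip{e_j}{\phi}}{\|\phi\|^2}\phi\Bigr),\qquad S_\la\widehat u\to\widehat u-\frac{\cI_2}{\|\phi\|^2}\phi,\qquad S_\la\phi_x\to\phi_x.
\end{equation}
By \eqref{three}, $\ip{\phi}{\phi^2\widehat u}=\frac12\|\phi\|^2$. Together with the orthogonality relations in \eqref{ej}, this gives
\[
b_\la(e_i,e_j)\to\frac{3-\mu_j}{\mu_j-1}\,\delta_{ij},\qquad b_\la(\widehat u,e_j)\to0,\qquad b_\la(\widehat u,\widehat u)\to-\frac{\cI_2}{2}.
\]
For the last row, note that $S_\la\phi_x-\phi_x=-\la^2(L_-^2+\la^2)^{-1}\phi_x=-\la^2R_\la\widehat v$. Hence
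\[
b_\la(\la^{-1}\phi_x,z)=-\frac{\la}{2}\ip{\widehat v}{S_\la z}.
\]
By \eqref{limits}, this tends to $0$ for $z=e_j$ and $z=\widehat u$, and to $-\cI_1/2$ for $z=\la^{-1}\phi_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of positive entries in \eqref{diag} is
\[
r\coloneqq m+\#\{i:\cI_i<0\}=P-Q-\mathfrak c.
\]
Thus $r\geq0$, and we may assume $r\geq1$. For small $\la>0$, the corresponding $r\times r$ submatrix of $b_\la$ is positive definite. So $K_\la-1$ is positive definite on a subspace of dimension $r$, and \eqref{minmax} gives $\kappa_j(K_\la)>1$ for $j=1,\dots,r$. Each function $\la\mapsto\kappa_j(K_\la)$ is continuous and tends to $0$ at infinity, so each of these $r$ functions takes the value $1$. By Lemma~\ref{lem:K},
\[
n_+(N)=\sum_{\la>0}\#\{j:\kappa_j(K_\la)=1\}\geq r.\qedhere
\]
\end{proof}

The stable half of Theorem~\ref{thm:VK} is the classical energy argument, which we include for completeness.

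\begin{proof}[Proof of Theorem~\ref{thm:VK}]
If $\cI_2<0$, then $\mathfrak c\leq0$, and Theorem~\ref{thm:main} gives $n_+(N)\geq1$.

Let $\cI_2>0$. We now allow complex functions, with the inner product linear in its first argument. Every $u\in H^4(\R)$ orthogonal to $\phi$ satisfies $\ip{L_+u}{u}\leq0$. Otherwise, since $\ip{L_+\widehat u}{u}=0$ and $\ip{L_+\widehat u}{\widehat u}=\cI_2>0$, the operator $L_+$ would be positive definite on the plane $\spn\{u,\widehat u\}$, contrary to $P=1$.

The operator $N$ is a relatively compact perturbation of the skew-adjoint operator $\bigl(\begin{smallmatrix}0&D\\-D&0\end{smallmatrix}\bigr)$. For $\la\notin i\R$, $N-\la$ is thus Fredholm of index zero, and it suffices to exclude an eigenfunction $(u,v)\neq0$. For such a pair, $u=-L_-v/\la$ is orthogonal to $\phi$. Also $v\notin\ker L_-$, since otherwise $u=0$ and $v=L_+u/\la=0$. As $Q=0$, it follows that $0>\ip{L_-v}{v}=-\la\ip{u}{v}$. Hence $\ip{u}{v}\neq0$, and
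\[
0\leq\ip{L_+u}{u}\ip{L_-v}{v}=-\la^2|\ip{u}{v}|^2
\]
forces $\la\in i\R$, a contradiction.
\end{proof}

\section{Application: the Karlsson--H\"o\"ok soliton and the sign of \texorpdfstring{$\cI_2$}{I2}}\label{sec:KH}

This section justifies Remark~\ref{rem:sign} and is not needed for the theorems. Let $\sigma_2=-1$ and $\beta=4/25$. The soliton of \cite{KH} is
\[
\phi=\sqrt{3/10}\,(1-t^2),\qquad t=\tanh\frac{x}{2\sqrt5}.
\]
We diagonalise $G$ by polynomials in $t$, following the method of Albert \cite{Albert} that was applied to this soliton in \cite{NP}.

\begin{lemma}\label{lem:KH}
This soliton satisfies Hypothesis~\ref{hypo}, with $P=1$, $Q=0$, $\cI_1>0$ and $\cI_2>0$.
\end{lemma}

\begin{proof}
With $\delta=(1-t^2)\partial_t$, we have $400D=(\delta^2-16)(\delta^2-4)$ and $400\phi^2=120(1-t^2)^2$. For a polynomial $p$,
\[
\delta\bigl[(1-t^2)^kp\bigr]=(1-t^2)^k\bigl[(1-t^2)p'-2ktp\bigr],
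\]
so $\delta^2-4k^2$ maps polynomial multiples of $(1-t^2)^k$ to polynomial multiples of $(1-t^2)^{k+1}$. We use this for $k=1,2$, and find the leading coefficient from $\delta t^n=-nt^{n+1}+nt^{n-1}$. The result is
\[
D\bigl[(1-t^2)t^j\bigr]=\phi^2(1-t^2)\bigl(\nu_jt^j+\text{lower powers}\bigr),\qquad\nu_j=\frac{(j+2)(j+3)(j+4)(j+5)}{120}.
\]
The numbers $\nu_0=1$, $\nu_1=3$, $\nu_2=7,\dots$ are distinct. So there are polynomials $p_j$ of degree $j$ such that $f_j=(1-t^2)p_j(t)$ satisfies $Df_j=\nu_j\phi^2f_j$ and $\|\phi f_j\|=1$. The eigenfunctions $\phi f_j$ of $G$ are complete in $L^2(\R)$, because polynomials are dense in $L^2((-1,1),(1-t^2)^3dt)$. Thus the eigenvalues of $G$ are the numbers $1/\nu_j$, all simple. Lemma~\ref{lem:G} now gives Hypothesis~\ref{hypo}, $P=1$ and $Q=0$. Since $\widehat v\notin\ker L_-$, we get $\cI_1=-\ip{L_-\widehat v}{\widehat v}>0$.

Give $H^2(\R)$ the inner product $(y,z)_D=\ip{D^{1/2}y}{D^{1/2}z}$. Since $(y,f_j)_D=\nu_j\ip{\phi y}{\phi f_j}$ and $\phi>0$, the functions $\nu_j^{-1/2}f_j$ form an orthonormal basis. Put
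\[
a_j\coloneqq\ip{\phi}{f_j}=\ip{\widehat u}{L_+f_j}=(3-\nu_j)\ip{\phi\widehat u}{\phi f_j},
\]
so that $a_1=0$. Parseval's identity gives $\ip{D^{-1}\phi}{\phi}=\sum_ja_j^2/\nu_j$ and
\[
\cI_2=(D^{-1}\phi,\widehat u)_D=\frac{a_0^2}{2}-\sum_{j\geq2}\frac{a_j^2}{\nu_j-3}\geq\frac{a_0^2}{2}-\frac74\sum_{j\geq2}\frac{a_j^2}{\nu_j}=\frac94a_0^2-\frac74\ip{D^{-1}\phi}{\phi}.
\]
From $\int_{-1}^1(1-t^2)\,dt=4/3$ and $\int_{-1}^1(1-t^2)^3dt=32/35$, we find $a_0^2=\|\phi\|^4/\|\phi^2\|^2=\frac{175}{36}\|\phi\|^2$. Since $d(k)>4/25$ for $k\neq0$, we also have $\ip{D^{-1}\phi}{\phi}<\frac{25}{4}\|\phi\|^2$. Therefore
\[
\cI_2>\Bigl(\frac94\cdot\frac{175}{36}-\frac74\cdot\frac{25}{4}\Bigr)\|\phi\|^2=0.\qedhere
\]
\end{proof}

By Theorem~\ref{thm:VK}, this soliton is spectrally stable, in agreement with \cite{NP}. In particular $n_+(N)=0$. With the sign printed in \cite{CM}, the lower bound would have $\mathfrak c=0$ and give $n_+(N)\geq1$, and the Vakhitov--Kolokolov criterion would predict instability. The correction is therefore necessary.

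\section{Concluding remarks}\label{sec:end}

The proofs cover pure quartic solitons, for which $\sigma_2=0$. Theorem~\ref{thm:conj} also holds for the nonlinearity $|\psi|^{2p}\psi$ with $p$ a positive integer: in its proof, replace $\phi$ by $\phi^p$ and $3$ by $2p+1$.

The degenerate crossings of \cite{CM} need no separate treatment here. In the spatial variable, a strictly increasing curve meets a level at most once, whatever its order of contact. In the spectral variable, the degeneracy at $\la=0$ is absorbed by the test functions $\widehat u$ and $\la^{-1}\phi_x$.

The brevity of the lower bound argument comes from the sign of $L_+-L_-$. It makes $K_\la$ selfadjoint and forces $P\geq Q+1$, so that a one-sided estimate by test functions suffices. The index theorems of \cite{KKS,Pel,CP} do not need this sign, and they also give information about nonreal eigenvalues, which the family $K_\la$, $\la>0$, does not detect.

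\end{document}
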